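\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cy}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\iv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Fast Word Problems and Subgroups of Automatic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\varepsilon>0$ we construct an infinite finitely presented
group whose word problem is solvable in time $O(n^{1+\varepsilon})$ and
which has no non-trivial homomorphism to an automatic, asynchronously
automatic or Cayley automatic group. Thus the quadratic time bound for the
word problem does not characterize the subgroups of automatic groups, even
among finitely presented groups.
\end{abstract}

\tableofcontents

\section{Introduction}

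Higman's theorem \cite{Hi} identifies the finitely generated subgroups of
finitely presented groups with the groups whose word problem is
recursively enumerable. Its later refinements match a bound on the
complexity of the word problem with a property of the ambient group.
Clapham \cite{Cla} did this for solvable word problem, and Valiev
\cite{Va} for polynomial time. Birget, Ol'shanskii, Rips and Sapir
\cite{BORS} proved that the groups with word problem in NP are exactly the
finitely generated subgroups of groups with polynomial Dehn function.

Automatic groups are a natural candidate for a deterministic theorem of
this kind. Their word problem is solvable in quadratic time \cite{E}. The
same is true in the much larger class of Cayley automatic groups of
Kharlampovich, Khoussainov and Miasnikov \cite{KKM}. The bound passes to
finitely generated subgroups, and little else is known about these
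subgroups. For instance, it is an old open question whether the
Baumslag--Solitar group $BS(1,2)$ embeds into an automatic group. So the
basic question is the following: {\em does every finitely presented group
with word problem solvable in quadratic time embed into an automatic
group, or at least into a Cayley automatic group?}

We show that the answer is negative, even for much smaller time bounds.
Fix $\varepsilon>0$. We call the word problem of a group {\em fast} if it
is solvable deterministically
\begin{itemize}
\item in time $O(n^{1+\varepsilon})$ on a random access machine with
registers of $O(\log n)$ bits, and also
\item in time $O(n^2)$ and space $O(n)$ on a multitape Turing machine.
\end{itemize}

\begin{theo}\label{main}
There is an infinite finitely presented group $H$ with fast word problem
such that every homomorphism from $H$ to an automatic, asynchronously
automatic or Cayley automatic group is trivial.
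\end{theo}

We know of no earlier example of a finitely presented group with quadratic
time word problem that was proved not to embed into an automatic group.
Our proof uses only one feature of these classes: a non-trivial
homomorphism into one of their members has a finite certificate which can
be checked. In fact we prove the following more general result.

\begin{theo}\label{gen}
Let $\cal E$ be a recursively enumerable set of finite presentations of
non-trivial groups. Then there is an infinite finitely presented group
with fast word problem which has no presentation in $\cal E$.
\end{theo}

Section \ref{end} contains another application, to finite complete
rewriting systems. Both theorems follow from a version of the
Adian--Rabin theorem \cite{Ad,Ra} in which the groups are easy to compute
in.

\begin{theo}\label{family}
There are a direct product $W$ of two free groups, a finitely generated
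subgroup $D<W$ with unsolvable membership problem, and an algorithm which
assigns to every $w\in W$ a finite presentation of a group $H_w$, such
that

(1) if $w\in D$ then $H_w$ is trivial;

(2) if $w\notin D$ then $H_w$ is infinite and has fast word problem.
\end{theo}

The closest earlier results that we know concern monoids. Building on
work of Sattler-Klein, Kobayashi and Katsura \cite{KK} proved
undecidability results of Markov type for finitely presented monoids with
linear time word problem. The use of recursive enumerability to derive
Theorem \ref{gen} from Theorem \ref{family} is in the spirit of Boone and
Rogers \cite{BR}.

Let us explain the construction. Rabin's groups cannot be used, because
the non-trivial ones contain a group with unsolvable word problem. We need
a group whose non-triviality depends on one hard instance $w$, while its
word problem involves no other instance.

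Write $D$ as the image of a homomorphism $u\colon F(Y)\to W$. Consider a
machine which starts with $w$ on its tape and multiplies the tape by the
elements $u(y)^{\pm1}$, $y\in Y$. It has one more command $e$, which can
be executed only when the tape is empty. This is an $S$-machine in the
sense of \cite{SBR}, and a close relative of the construction of Miller
\cite{Mil}. As in \cite{SBR}, we impose a long relation, a {\em hub}, made
of many copies of the initial configuration. We arrange that a single
execution of $e$ makes the group collapse. If $w\notin D$, then $e$ can
never be executed, and the hubs satisfy a small cancellation condition.

To run Dehn's algorithm, one must recognize the configurations reachable
from the initial one. For the machine just described this is the
membership problem for $D$ again. So we add two tapes which record all
commands except $e$. They do not prevent the collapse, since the history
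$pep\iv$ leaves no record. But now every configuration carries its own
history. The two records also guarantee that words stay of linear length
during the algorithm.

The element $w$ in Theorems \ref{main} and \ref{gen} comes from a
diagonal argument, and the group depends on $\varepsilon$. We do not
obtain linear time, and the method says nothing about particular groups
such as $BS(1,2)$.

\section{The list of relations}

\subsection{An auxiliary group}

Take a finitely presented group $Q=\la X\mid{\cal R}\ra$ with unsolvable
word problem. Let $W=F(X)\times F(X)$, and let $D$ be the subgroup
generated by the pairs $(x,x)$, $x\in X$, and $(r,1)$, $r\in\cal R$. As
Mihailova \cite{Mi} showed, $(v,1)\in D$ if and only if $v=1$ in $Q$. Thus
$D$ is recursively enumerable and $W\setminus D$ is not. Fix a finite set
$Y$ and a homomorphism $u\colon F(Y)\to W$ with image $D$.

Let $\la e\ra$ and $\la m\ra$ be infinite cyclic groups, and put
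$$\Theta=F(Y)*\la e\ra,\qquad B=F(Y)\times W,\qquad P=B*\la e\ra,$$
$$V=P\times F(Y)\times F(Y)\times\la m\ra .$$
Elements of the free group $\Theta$ are called {\em histories}. We regard
$W<B<P$ and $\la m\ra$ as subgroups of $V$. The free generators of the
free groups from which $V$ is built are its {\em standard generators}.

For $h\in\Theta$, let $\bar h\in F(Y)$ be obtained by deleting the letters
$e^{\pm1}$, and let $\sigma(h)$ be the exponent sum of $e$. Define
homomorphisms $\rho,\lambda\colon\Theta\to V$ by
$$\rho(y)=\big((y,1),y,1,1\big),\qquad
\lambda(y)=\big((y,u(y)),1,y,1\big)\qquad(y\in Y),$$
$$\rho(e)=\lambda(e)=(e,1,1,1).$$
For two new letters $k$ and $\ell$ put
$$\lambda_k(h)=\lambda(h),\qquad
\lambda_\ell(h)=\lambda(h)m^{\sigma(h)}.$$
Let $\pi\colon V\to\Theta$ be the homomorphism which kills $W$ and the
last three direct factors. It is a left inverse of each of $\rho$,
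$\lambda_k$, $\lambda_\ell$, so these three homomorphisms are injective.

We write $|h|$ for the length of a history in the basis $Y\cup\{e\}$. For
$g\in V$, the length $|g|$ is taken with respect to the standard
generators together with all $\rho(a)$, $\lambda_k(a)$, $\lambda_\ell(a)$,
$a\in Y\cup\{e\}$. Then
\begin{equation}\label{lip}
|\pi(g)|\le|g|,\qquad |\rho(h)|\le|h|,\qquad |\lambda_s(h)|\le|h|
\quad(s=k,\ell).
\end{equation}

\subsection{The presentation of $H_w$}

Let $G$ be the HNN extension of $V$ with {\em stable letters} $k,\ell$ and
relations
\begin{equation}\label{hnn}
\lambda_s(a)\,s=s\,\rho(a),\qquad s\in\{k,\ell\},\ a\in Y\cup\{e\}.
\end{equation}
It is finitely presented, and (\ref{hnn}) holds in $G$ for all
$a\in\Theta$.

Fix an integer $K>1/\varepsilon$, put $N=4K+30$, and let $w\in W$. A {\em
hub} is one of the following words
$$s_1c_1s_2c_2\dots s_dc_d,$$
where $s_j\in\{k,\ell\}$ and the elements $c_j\in V$ are called {\em
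corners}.
\begin{itemize}
\item The hub $R_0$ has $d=N$, $s_1=\ell$, and all other $s_j=k$.
\item The hubs $R_1$ and $R_2$ have $d=N$ and $d=N+1$ respectively, and
all $s_j=k$.
\item For every standard generator $v\ne m$ of $V$, the hub $R_v$ has
$d=N$ and all $s_j=k$.
\end{itemize}
Number all corners of all hubs by distinct positive integers. The corner
with number $i$ is $wm^i$, except that the last corner of $R_v$ is
$wm^iv$. These last corners are {\em exceptional}, and all others are {\em
ordinary}. Notice that a hub has at most one exceptional corner, that a
corner is determined by its coordinate in $\la m\ra$, and that $\ell$
occurs only once in the whole list.

The group $H_w$ is the quotient of $G$ by the normal closure of the hubs.
Its presentation is finite and can be computed from $w$.

\section{First properties of $H_w$}

\subsection{The collapse}

\begin{lemma}\label{collapse}
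If $w\in D$ then $H_w$ is trivial.
\end{lemma}

\begin{proof}
Choose $p\in F(Y)$ with $wu(p)=1$, and let $t=pep\iv$. In $P$ we have
$$w\cdot(p,u(p))\,e\,(p,u(p))\iv=(p,1)\,e\,(p,1)\iv\cdot w.$$
Since $\bar t=1$, this says that $w\lambda(t)=\rho(t)w$ in $V$. Hence
$\rho(t)c=c\lambda(t)$ for every ordinary corner $c$. Also $\sigma(t)=1$,
so (\ref{hnn}) gives $\lambda(t)m\,\ell=\ell\rho(t)$ and
$\lambda(t)k=k\rho(t)$. Applying these equalities from left to right along
$R_0$, we get
$$\lambda(t)m\,R_0=R_0\,\lambda(t)$$
in $G$. Therefore $m=1$ in $H_w$. Now $R_1$ and $R_2$ give $kw=1$, and
then $R_v$ gives $v=1$. So the image of $V$ is trivial. It follows that
$k=1$, and $R_0$ gives $\ell=1$.
\end{proof}

\subsection{Sectors}

{\bf From here to the end of Section \ref{wp} we assume that $w\notin D$.}

An {\em $(h,h')$-sector}, where $h,h'\in\Theta$, is an element of $V$ of
the form
$$\rho(h)\iv\,wm^i\,\lambda(h'),\qquad i\in\mathbb Z.$$
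In particular, $\rho(h)\iv c\,\lambda_s(h')$ is an $(h,h')$-sector for
every ordinary corner $c$ and every stable letter $s$.

Normal forms in $V$ can be computed in linear time by a multitape Turing
machine. For the factor $P$, use one stack for each of the three free
direct factors of $B$, and push the letters $e^{\pm1}$ onto all three
stacks. Such a letter cancels exactly when its inverse is on top of all
three.

\begin{lemma}\label{sector}
(1) An $(h,h')$-sector determines $h$ and $h'$. There is a linear time
algorithm which, given a word representing $g\in V$, outputs a pair of
histories, and outputs $(h,h')$ if $g$ is an $(h,h')$-sector.

(2) If $g$ is an $(h,h')$-sector and $g'$ is an $(h',h'')$-sector, then
$$|h|\le|g|+|g'|,\qquad |h''|\le|g|+|g'|.$$
\end{lemma}

\begin{proof}
Let $g$ be an $(h,h')$-sector. Write the reduced words as $h=pr$,
$h'=p'r'$, where $p,p'$ are the longest prefixes without $e^{\pm1}$. Let
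$\alpha$ and $\beta$ be the $P$-coordinates of $\rho$ and $\lambda$. The
$P$-coordinate of $g$ is
\begin{equation}\label{nf}
\alpha(r)\iv\cdot\big(p\iv p',\,wu(p')\big)\cdot\beta(r').
\end{equation}
Since $w\notin D$, we have $wu(p')\ne1$. Each of $r,r'$ is empty or starts
with $e^{\pm1}$, and the free product normal forms of $\alpha(r)$ and
$\beta(r')$ are obtained from those of $r$ and $r'$ syllable by syllable.
So (\ref{nf}) is a normal form in $P=B*\la e\ra$. Its middle factor is the
first syllable with non-trivial $W$-component. Applying $\pi$ to the parts
before and after this syllable, we find $r\iv$ and $r'$.

The second and third coordinates of $g$ are $\bar h\iv$ and $\bar h'$.
They give $p=\bar h\,\bar r\iv$ and $p'=\bar h'(\bar r')\iv$. All of this
takes linear time. If no syllable has a non-trivial $W$-component, the
algorithm outputs $(1,1)$. This proves (1).

For $x\in P$, let $\nu(x)$ be the sum of the lengths of the $\pi$-images
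of the syllables of $x$. This function is subadditive and invariant under
inversion, and it is at most $1$ on the $P$-coordinate of every generator
of $V$. So (\ref{nf}) gives
$$|g|\ge|r|+|p\iv p'|+|r'|.$$
The second and third coordinates give $|g|\ge|\bar h|$ and
$|g|\ge|\bar h'|$. In the same way $|g'|\ge|\bar h'|$. Since
$|p'|\le|\bar h'|+|r'|$, we obtain
$$|h|\le|r|+|p\iv p'|+|p'|\le|g|+|\bar h'|\le|g|+|g'|.$$
The estimate for $h''$ is symmetric. It uses the first inequality for
$g'$, and $|\bar h'|\le|g|$.
\end{proof}

\section{Hubs in minimal diagrams}

The argument of this section is a variant of the hub graph method of
\cite{Ol,SBR}, used also in \cite{OS}. For van Kampen diagrams and
Britton's lemma see \cite{LS}.

We view a cyclic word in the generators of $H_w$ as an alternating
sequence of letters $k^{\pm1},\ell^{\pm1}$ and {\em syllables}, which are
possibly trivial elements of $V$. A {\em pinch} is a subword
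$s\iv\lambda_s(h)s$ or $s\rho(h)s\iv$, where $s\in\{k,\ell\}$.

An {\em arc} is a word $s_1g_1s_2\dots g_{q-1}s_q$ for which there are a
cyclic shift $s_1c_1\dots s_dc_d$ of a hub and histories $h_1,\dots,h_q$
such that
\begin{itemize}
\item[(A1)] $d-10\le q\le d-8$, and the corners $c_1,c_2,c_{q-2},c_{q-1}$
are ordinary;
\item[(A2)] $g_j=\rho(h_j)\iv c_j\,\lambda_{s_{j+1}}(h_{j+1})$ for
$j=1,\dots,q-1$.
\end{itemize}

Let $\Delta$ be a van Kampen diagram over $H_w$ having the least number of
hub cells among all diagrams with its boundary label. Cells corresponding
to (\ref{hnn}) line up into $k$-bands and $\ell$-bands, which do not
cross. The two sides of an $s$-band are labelled by $\lambda_s(h)$ and
$\rho(h)$ for some history $h$. A maximal band, possibly without cells,
which has an end on a hub is called a {\em spoke}. It is {\em outer} if its
other end is on $\partial\Delta$, and {\em inner} otherwise.

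All stable letters in a hub have exponent $+1$. Hence an inner spoke joins
two hubs of opposite orientations; in particular these hubs are distinct.
We regard the hubs as vertices and the spokes as edges of a graph drawn in
a disc. A region of the disc is {\em empty} if it has no hubs inside.

\begin{lemma}\label{bigon}
If two inner spokes bound an empty bigon, then the corners of both hubs in
this bigon are exceptional.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ be these corners. They stand in cyclic subwords $scs'$
and $sc's'$ of the two hubs. The bigon is a diagram over $G$, so
$$\rho(h)\iv c\,\lambda_{s'}(h')=c'$$
in $V$, where $h,h'$ are the histories of the spokes. If $s'=k$, then $c$
and $c'$ have the same coordinate in $\la m\ra$. If $s'=\ell$, then both
precede the only occurrence of $\ell$. In either case $c$ and $c'$ are the
same corner of the same relator.

Suppose that this corner is ordinary. Then it is both an $(h,h')$-sector
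and a $(1,1)$-sector, so $h=1$ by Lemma \ref{sector}(1). Thus a side of
the first spoke has label equal to $1$ in $G$. It joins corresponding
vertices of two hub cells which are mirror images of each other. Together
with this path, the two cells form a subdiagram whose boundary label is
trivial in $G$. Replacing it by a diagram over $G$ decreases the number of
hubs, a contradiction.
\end{proof}

\begin{lemma}\label{outer}
If $\Delta$ contains a hub, then some hub of degree $d$ has $d-8$
consecutive outer spokes such that the regions between neighboring ones
are empty.
\end{lemma}

\begin{proof}
If a hub has at least two outer spokes, they cut the disc into regions,
which we call the {\em regions of this hub}. If some hub has a non-empty
region, choose such a hub $\Pi_0$ and region $\Omega$ with the fewest hubs
inside $\Omega$. Otherwise let $\Omega$ be the whole disc, and omit
$\Pi_0$ in what follows. Let $S$ be the set of hubs inside $\Omega$.

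Consider the plane graph formed by $S$, $\Pi_0$ and the inner spokes lying
in $\Omega$. Make it connected by adding bridges inside $\Omega$. Let it
have $E$ edges and $f$ bounded faces. Then $f\ge E-|S|$ by Euler's
formula. There are no loops. A bounded face of length $2$ is an empty
bigon, so by Lemma \ref{bigon} there are at most $|S|$ such faces. Hence
$$2E\ge3f-|S|\ge3E-4|S|,$$
that is, $E\le4|S|$. Therefore some hub $\Pi\in S$ has at most $8$ inner
spokes.

If $\Omega$ is the whole disc, all regions of $\Pi$ are empty. Otherwise
every region of $\Pi$ which does not contain $\Pi_0$ lies in $\Omega$ and
has fewer hubs than $\Omega$, so it is empty. Thus at most one region of
$\Pi$ is non-empty. All inner spokes of $\Pi$ lie in that region, and the
outer spokes are as required.
\end{proof}

\begin{lemma}\label{dehn}
Let $U$ be a cyclic word equal to $1$ in $H_w$.

(1) If $U$ has no stable letters then $U=1$ in $V$. So $V$ embeds into
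$H_w$.

(2) If $U$ has stable letters, then $U$ contains a pinch, or one of
$U^{\pm1}$ contains an arc.
\end{lemma}

\begin{proof}
Take a diagram $\Delta$ as above with boundary label $U$. If it has no
hubs, then $U=1$ in $G$, and both statements follow from Britton's lemma.
Otherwise Lemma \ref{outer} applies, and so $U$ has stable letters. This
proves (1).

Suppose that $U$ has no pinches. Inverting $U$ if necessary, we can assume
that the hub from Lemma \ref{outer} is read as $s_1c_1\dots s_dc_d$, the
outer spokes starting at $s_1,\dots,s_{d-8}$. Let $h_j$ be their
histories. The subword of $U$ between the $j$-th spoke and the next one is
equal in $G$ to $\rho(h_j)\iv c_j\lambda_{s_{j+1}}(h_{j+1})\in V$. By
Britton's lemma it has no stable letters. This gives (A2). At most one
corner is exceptional, so we obtain (A1) by discarding at most two spokes
at one end.
\end{proof}

\section{The word problem in $H_w$}\label{wp}

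\subsection{The algorithm}

We apply the following moves to a cyclic word $U$ of initial length $n$.

\medskip
{\bf Move P.} Replace a pinch $s\iv\lambda_s(h)s$ by $\rho(h)$, or a pinch
$s\rho(h)s\iv$ by $\lambda_s(h)$.

\medskip
{\bf Move A.} Replace an arc $s_1g_1\dots g_{q-1}s_q$ in $U$ or in $U\iv$
by
\begin{equation}\label{replace}
\lambda_{s_1}(h_1)\iv\,(c_qs_{q+1}c_{q+1}\dots s_dc_d)\iv\,\rho(h_q).
\end{equation}

\medskip
Substituting $s_j=\lambda_{s_j}(h_j)\,s_j\,\rho(h_j)\iv$ and using (A2),
we get
$$s_1c_1\dots c_{q-1}s_q=\lambda_{s_1}(h_1)\cdot s_1g_1\dots g_{q-1}s_q
\cdot\rho(h_q)\iv.$$
So the arc and (\ref{replace}) are equal in $H_w$. Each move decreases the
number of stable letters, because $d-q\le10<q$. Thus after at most $n$
moves no move is possible. By Lemma \ref{dehn}, $U=1$ in $H_w$ if and only
if the final word has no stable letters and is trivial in $V$.

To control the lengths, we give every syllable $g$ an integer {\em mass}
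$\mu(g)\ge\max(1,|g|)$. Initially it is one more than the number of
letters in the syllable. Let $C\ge1$ bound the lengths of the corners.

Move P merges the syllable of the pinch with its neighbors. We give the
result the sum of their masses. This is permissible by (\ref{lip}).

In move A, let $g_0$ and $g_q$ be the syllables on the two sides of the
arc. We declare that $g_0,\dots,g_{q-3}$ {\em merge} into the new syllable
$g_0\lambda_{s_1}(h_1)\iv c_d\iv$, and that $g_{q-2},g_{q-1},g_q$ merge
into $c_q\iv\rho(h_q)g_q$. Each of these two syllables gets the sum of the
merged masses plus $C$. This is permissible, because (A1) and Lemma
\ref{sector}(2) give
$$|h_1|\le|g_1|+|g_2|,\qquad |h_q|\le|g_{q-2}|+|g_{q-1}|.$$
If $g_0$ and $g_q$ are the same syllable of the cyclic word, everything
merges into one syllable and $2C$ is added. The remaining new syllables,
at most $9$ in number, get mass $C$ each.

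We record two consequences.
\begin{itemize}
\item[(M1)] The total mass never exceeds $M=(11C+2)n$.
\item[(M2)] As long as a syllable takes no part in a merge, the masses of
its two neighbors do not decrease. When it does take part in one, it
merges with at least one of its neighbors.
\end{itemize}

A {\em window} is a subword of $U^{\pm1}$ together with a cyclic shift of
a hub and a number $q$, such that the stable letters match and (A1) holds.
Every syllable lies in a bounded number of windows. Applying $\pi$ to (A2)
gives
\begin{equation}\label{prop}
\pi(g_j)=h_j\iv\,\pi(c_j)\,h_{j+1}.
\end{equation}
So we can test whether a window is an arc as follows. Choose $j$ with
$c_j$ ordinary, and compute a candidate for $h_j$ from $g_j$ by Lemma
\ref{sector}(1). Compute the other histories by (\ref{prop}), and check
(A2).

\begin{lemma}\label{tm}
The word problem in $H_w$ is solvable by a multitape Turing machine in
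time $O(n^2)$ and space $O(n)$.
\end{lemma}

\begin{proof}
Store each syllable $g$ as a word of length at most $\mu(g)$. A subword
$s\iv gs$ is a pinch if and only if $g=\lambda_s(\pi(g))$, and $sgs\iv$ is
a pinch if and only if $g=\rho(\pi(g))$. These tests, and the test of a
window, take time linear in the masses involved. By (M1), we can find and
perform a move, or see that there is none, in time and space $O(n)$. There
are at most $n$ moves.
\end{proof}

\subsection{The random access machine}

Here {\em quickly} means in time $(\log n)^{O(1)}$. We use the following
result of Mehlhorn, Sundar and Uhrig \cite{MSU}. A deterministic data
structure can maintain a family of sequences of integers under creation of
one-term sequences, concatenation and splitting, without destroying the
arguments. It assigns to the sequences integer signatures which are equal
exactly for equal sequences. If the number of operations and the lengths
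of the sequences are polynomial in $n$, then the signatures have
$O(\log n)$ bits and every operation is performed quickly.

\begin{lemma}\label{names}
During a computation with polynomially many elements of $V$ of polynomial
length, one can give the elements names of $O(\log n)$ bits, equal exactly
for equal elements, so that names of products and inverses are found
quickly. From the name of $g$ one can print a word of length $O(|g|)$
representing $g$ in time $(1+|g|)(\log n)^{O(1)}$.
\end{lemma}

\begin{proof}
This is clear for $\mathbb Z$, and the property passes to direct products.
Since $V$ is built from copies of $\mathbb Z$ by direct and free products,
it remains to treat a free product. Store an element $g$ as the sequence
of names of the terms of its normal form, each marked with its factor.
Store the same sequence for $g\iv$. The name of $g$ is the pair of
signatures.

To multiply $g$ by $g'$, find the longest common prefix of the sequences
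for $g\iv$ and $g'$ by binary search. Remove the cancelling parts. If the
two terms which become adjacent lie in the same factor, multiply them, and
then concatenate. Treat $(gg')\iv$ in the same way. This takes
$O(\log n)$ operations on sequences and a bounded number of operations in
the factors. To print $g$, split off its terms one at a time and look up
their signatures in a table of the one-term sequences.
\end{proof}

\begin{lemma}\label{ram}
The word problem in $H_w$ is solvable on a random access machine in time
$O(n^{1+\varepsilon})$.
\end{lemma}

\begin{proof}
Represent a history $h$ by the names of $\rho(h)$, $\lambda_k(h)$,
$\lambda_\ell(h)$. Represent $g\in V$ by its name together with the
representation of $\pi(g)$. Since $\pi$ is a left inverse of $\rho$,
$\lambda_k$ and $\lambda_\ell$, we can quickly multiply, invert and
compare represented elements, and apply $\pi$, $\rho$, $\lambda_k$,
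$\lambda_\ell$ to them. By (M1), all elements that occur have length
$O(n)$. The representations of the initial syllables are built letter by
letter.

Keep $U$ as a doubly linked cyclic list, and keep a list of the potential
pinches and windows which have not yet been tested. A move creates a
bounded number of new syllables, and only tests involving these have to be
added. So there are $O(n)$ tests and moves in all. Each of them is done
quickly, apart from one step: computing the candidate for $h_j$ from
$g_j$. We call this step {\em decoding} $g_j$. By Lemmas \ref{sector}(1)
and \ref{names}, it takes time $\mu(g_j)(\log n)^{O(1)}$, including the
time to build the representation of the candidate. We decode $g_j$ and
$g_j\iv$ together, and keep the results until $g_j$ takes part in a merge.

It remains to choose $j$ well. Call a syllable {\em light} if its mass is
at most $M^{1/K}$ times the mass of each of its two neighbors. A window
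has at least $N-11$ syllables, and at most one of them corresponds to an
exceptional corner. So it has $2K+1$ consecutive syllables corresponding
to ordinary corners. Start at the middle one. While the current syllable
is not light, pass to a neighbor whose mass is smaller by a factor greater
than $M^{1/K}$. All masses lie between $1$ and $M$, so we stop after fewer
than $K$ steps. Therefore we can always choose a light $g_j$ with $c_j$
ordinary.

Think of the mass as consisting of at most $M$ units which follow their
syllables through the merges. Charge the cost of decoding a syllable
equally to its units. A unit can be charged again only after its syllable
has taken part in a merge. The syllable was light when it was decoded, so
by (M2) this merge multiplies the mass by at least $1+M^{-1/K}$. Hence
every unit is charged $O(M^{1/K}\log M)$ times. The total running time is
$$n^{1+1/K}(\log n)^{O(1)}=O(n^{1+\varepsilon}).\qedhere$$
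\end{proof}

\section{Completion of the proofs}\label{end}

\begin{proof}[Proof of Theorem \ref{family}]
Part (1) is Lemma \ref{collapse}. If $w\notin D$, then $H_w$ is infinite
by Lemma \ref{dehn}(1), and its word problem is fast by Lemmas \ref{tm}
and \ref{ram}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Closing $\cal E$ under Tietze transformations keeps it recursively
enumerable. So we can assume that together with a presentation it contains
all finite presentations of the same group. The set of $w\in W$ for which
the presentation of $H_w$ belongs to $\cal E$ is recursively enumerable.
By Theorem \ref{family}(1) it is contained in $W\setminus D$. Since
$W\setminus D$ is not recursively enumerable, this set misses some
$w\notin D$. The group $H_w$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call an action of a group on a regular language $L$ {\em rational} if
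every element acts by a map whose graph is a rational relation, that is,
is recognized by a finite transducer. A Cayley automatic group has, by
definition, a regular language in bijection with the group on which the
right multiplications by generators are recognized by two-tape automata.
The same holds for automatic and asynchronously automatic groups, since
they have structures with unique representatives \cite[Chapters 2 and
7]{E}. Rational relations are closed under composition and inversion. So
all these groups have faithful rational actions.

Let $\cal E$ be the set of finite presentations of groups which have a
non-trivial rational action. We claim that it is recursively enumerable.
Given a presentation, enumerate all regular languages $L$ and all
assignments of transducers to the generators and their inverses. The
domain and range of a rational relation are effectively regular, and
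composition is effective. It is decidable whether a rational relation is a
function, and whether two rational functions are equal \cite[Chapters III
and IV]{Be}. Thus we can check that the transducers define maps $L\to L$,
that all relators and all words $xx\iv$, $x\iv x$ act identically, and
that some generator does not. This proves the claim.

Theorem \ref{gen} now gives an infinite finitely presented group $H$ with
fast word problem and with no non-trivial rational action. A non-trivial
homomorphism from $H$ to a group in one of the three classes would provide
such an action.
\end{proof}

It is an open problem, going back to Bauer, whether every finitely
generated monoid with solvable word problem embeds into a monoid with a
finite complete rewriting system (see \cite{OK}). We do not solve it, but
Theorem \ref{gen} restricts the form of a positive solution.

\begin{cy}
Let $T$ be a recursively axiomatized theory which proves only true
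statements of arithmetic, for example Peano arithmetic. There is an
infinite finitely presented group with fast word problem which does not
embed, even as a subsemigroup, into any monoid presented by a finite
complete rewriting system whose termination is provable in $T$.
\end{cy}

\begin{proof}
The finite rewriting systems whose termination is provable in $T$ form a
recursively enumerable set, and they do terminate. For a terminating
system, confluence is decidable by checking the critical pairs. If it
holds, the word problem is decidable from the system. A non-constant
semigroup homomorphism from a finitely presented group to such a monoid is
certified by finitely many equalities and one inequality. So the finite
presentations of groups admitting such a homomorphism form a recursively
enumerable set, and Theorem \ref{gen} applies.
\end{proof}

\end{document}
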